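\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ii}{\mathrm{i}}

\title[Expanders, combings and coarse Novikov]
{Telescopes of expanders and failure of the coarse Novikov conjecture for combable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a combable metric space of bounded geometry for which the coarse Novikov conjecture fails, even rationally.
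The space is also a coarse absolute Lipschitz retract, and it coarsely embeds into a CAT(0) space.
It is a twisted family of telescopes of congruence expanders over the Euclidean plane.
A swindle along a ghost projection annihilates the index of the plane, while coverings at infinity show that its coarse K-homology class has infinite order.
\end{abstract}

\maketitle

\section{Introduction}

Expander sequences are the usual source of counterexamples in coarse geometry.
They do not coarsely embed into a Hilbert space, and their uniform Roe algebras are not locally reflexive (Sako \cite{Sako}).
The projection onto the locally constant functions on an expander is called a ghost projection.
Higson, Lafforgue, and Skandalis \cite{HLS} used it to show that the coarse assembly map need not be surjective.

The assertion that the coarse assembly map is injective is called the coarse Novikov conjecture.
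It is the half of the coarse Baum--Connes conjecture which yields obstructions to positive scalar curvature.
It fails without bounded geometry (Dranishnikov, Ferry, and Weinberger \cite{DFW}).
A counterexample of bounded geometry, made of a sequence of finite graphs, was found only recently; see \cite{Notes}.

Nonpositive curvature leads to positive results in two ways.
In the first, the space itself is contracted in a controlled manner.
This covers proper CAT(0) spaces and hyperbolic spaces (Higson--Roe \cite{HR95}), coarsely convex spaces (Fukaya--Oguni \cite{FO}), and spaces with a proper, coherent, and expanding combing (Engel--Wulff \cite{EW}).
In the second, a space of bounded geometry is coarsely embedded into a Hilbert space (Yu \cite{Yu}) or into a Hadamard manifold (Shan--Wang \cite{SW}).

One would like to know whether a combing alone is enough, or an embedding into an arbitrary CAT(0) space.
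A theorem of the first kind would apply to every automatic group.
We show that there is no theorem of either kind, even when the hypotheses are combined.

\begin{theorem}\label{TheoremMain}
There is a proper metric space $Z$ of bounded geometry with the following properties.
\begin{enumerate}
\item\label{MainComb}
There are $1$-Lipschitz maps $\sigma_j \colon Z \to Z$, $j \geq 0$, such that $\sigma_0$ is constant and $\sigma_i \sigma_j = \sigma_{\min(i,j)}$.
For every $p \in Z$, the sequence $\sigma_0(p), \sigma_1(p), \ldots$ is a $2$-bi-Lipschitz path until it reaches $p$, and then it stays at $p$.
These maps form a proper and coherent combing.
\item\label{MainRetract}
The space $Z$ is a coarse absolute Lipschitz retract.
\item\label{MainCAT}
There is a Lipschitz coarse embedding of $Z$ into a complete {\rm CAT(0)} space. Points at large distance $t$ are sent to points at distance at least a constant times $t/\log t$.
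\item\label{MainKernel}
The kernel of the coarse assembly map $\mu \colon KX_0(Z) \to K_0(C^*(Z))$ contains an element of infinite order.
\end{enumerate}
\end{theorem}

\begin{corollary}
The theorem of Engel and Wulff fails, even rationally, if the combing is not required to be expanding.
The theorem of Shan and Wang fails, even rationally, if Hadamard manifolds are replaced with {\rm CAT(0)} spaces.
\end{corollary}

The proof does not use the counterexample discussed in \cite{Notes}, and its only deep input is Selberg's theorem.
The space $Z$ contains a plane.
Over each point of the plane we place a tower of finite coverings which form an expander sequence.
For an operator algebra, the constant functions on these expanders look like a half-line, along which the index of the plane escapes to infinity.
The K-homology class of the plane cannot follow, because the towers are twisted around the origin.

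Our space is not a group, and we obtain no counterexample among combable groups.
We also make no claim about the maximal Roe algebra.

Section \ref{SectionComb} fixes the geometric notions and the expanders.
Section \ref{SectionPrelim} collects what we need about Roe algebras and K-homology.
In Section \ref{SectionConstruction}, we construct $Z$ and prove its three geometric properties.
In Section \ref{SectionProof}, we find the element of the kernel.
Section \ref{SectionProblems} contains some open problems.

\section{Combable space and congruence expander}\label{SectionComb}

\subsection{Combing and coarse retract}
We write $\N = \{0, 1, 2, \ldots\}$ and $t_+ = \max(t, 0)$.
A metric space is uniformly locally finite if, for each radius, the balls of that radius have uniformly bounded cardinality.
A proper metric space has bounded geometry if it lies in a bounded neighborhood of a uniformly locally finite subset, which we call a net.

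\begin{definition}[See \cite{EW}]
A combing of $Z$ with base point $o$ is a sequence of maps $\sigma_j \colon Z \to Z$, $j \in \N$, such that
\begin{itemize}
\item $\sigma_0(p) = o = \sigma_j(o)$ for all $p$ and $j$,
\item on each bounded set, $\sigma_j$ is the identity for large $j$,
\item $d(\sigma_i(p), \sigma_j(q))$ is bounded in terms of $d(p,q) + |i-j|$.
\end{itemize}
It is proper if for every bounded set $K$ the sets $\sigma_j^{-1}(K)$, for large $j$, lie in one bounded set.
It is coherent if $d(\sigma_i \sigma_j(p), \sigma_i(p))$ is uniformly bounded for $i \leq j$.
\end{definition}

The expanding condition of \cite{EW} asks that each $\sigma_j$ shrink balls of any fixed radius, far from $o$, to a size independent of $j$ and of the radius.
We will not use it.

\begin{definition}\label{DefinitionRetract}
A metric space $Z$ is a coarse absolute Lipschitz retract if there is a constant $\lambda$ with the following property.
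Let $A$ be a nonempty subset of a metric space $W$, and let $f \colon A \to Z$ satisfy $d(f(x), f(y)) \leq L\, d(x,y) + C$, where $L, C \geq 0$.
Then $f$ extends to a map $\widetilde{f} \colon W \to Z$ such that
\[
d(\widetilde{f}(x), \widetilde{f}(y)) \leq \lambda \, ( L\, d(x,y) + C + 1 ), \quad x, y \in W.
\]
\end{definition}

\subsection{Congruence expander}
Let $F \subseteq \SL_2(\Z)$ be generated by
$\left(\begin{smallmatrix} 1 & 2 \\ 0 & 1 \end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix} 1 & 0 \\ 2 & 1 \end{smallmatrix}\right)$.
It is free on these two matrices, and it contains the principal congruence subgroup of level $4$.
Let $S$ consist of the two generators and their inverses.
Denote by $|w|$ the word length and by $T$ the Cayley tree, with its left invariant path metric $d_T$.

For $n \in \N$, put
\[
G_n = \SL_2(\Z/15^n) = \SL_2(\Z/3^n) \times \SL_2(\Z/5^n), \qquad
g = \left( \left(\begin{smallmatrix} 1 & 1 \\ 0 & 1 \end{smallmatrix}\right), 1 \right) \in G_n.
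\]
The group $G_0$ is trivial, and $g$ has order $3^n$ in $G_n$.
The prime $3$ will supply the twisting, and the prime $5$ will supply the girth.

\begin{lemma}\label{LemmaCongruence}
\begin{enumerate}
\item\label{Onto}
The homomorphism $F \to G_n$ is onto.
\item\label{Gap}
There is $c > 0$ such that for every $n$ the operator $\sum_{\gamma \in S} (1 - u_\gamma)$ on $\ell_2 G_n$ has spectrum in $\{0\} \cup [c, 8]$.
Here $u_\gamma$ is right translation by $\gamma$.
\item\label{Girth}
If $w \in F$ is trivial in $\SL_2(\Z/5^n)$ and $|w| \leq n$, then $w = 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $2$ is invertible modulo $15^n$, the image of $F$ contains all elementary matrices. This gives (\ref{Onto}).

By Selberg's theorem, the Schreier graphs of the congruence subgroups of $\SL_2(\Z)$ have a uniform spectral gap \cite[Section 4.4]{Lub}.
A uniform gap passes to the finite index subgroup $F$, and the kernel of $F \to G_n$ is a congruence subgroup.
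This gives (\ref{Gap}).

For (\ref{Girth}) we use the argument of Margulis \cite{Mar}.
We may assume $n \geq 1$.
The entries of $w - 1$ are divisible by $5^n$ and have absolute value at most $3^n + 1 < 5^n$. Hence they vanish.
\end{proof}

\section{Preliminary on operator algebra and K-homology}\label{SectionPrelim}

\subsection{Roe algebra}
Let $X$ be a uniformly locally finite metric space and let $\mathcal{H}$ be a separable infinite dimensional Hilbert space.
An operator has finite propagation if its matrix entries vanish at all pairs of points which are sufficiently far apart.
The uniform Roe algebra $C^*_\mathrm{u}(X)$ is the closure of the finite propagation operators on $\ell_2 X$.
The Roe algebra $C^*(X)$ is the closure of the finite propagation operators on $\ell_2 X \otimes \mathcal{H}$ with compact matrix entries.
The algebra $C^*_\mathrm{u}(X) \otimes 1$ multiplies $C^*(X)$ into itself.

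A partial translation is a bijection $v$ between two subsets of $X$ which moves points a bounded distance.
We regard it as a partial isometry on $\ell_2 X$.
The operators $a (v \otimes 1)$, where $a \in \ell_\infty(X, \mathbb{K}(\mathcal{H}))$, span a dense subspace of $C^*(X)$.

\begin{proposition}[Higson, Roe, and Yu \cite{HRY}]\label{PropositionFlasque}
For every uniformly locally finite metric space $B$, we have $K_*(C^*(B \times \N)) = 0$.
\end{proposition}

\subsection{Coarse assembly map}
The Rips complex $P_R(X)$ has a simplex for each finite subset of diameter at most $R$.
We write $K_*(\cdot)$ for the locally finite K-homology of a locally compact space; see \cite{HR00}.
It is functorial for proper continuous maps and has natural Mayer--Vietoris sequences for closed covers.
The coarse assembly map \cite{HR95} is a homomorphism
\[
\mu_X \colon KX_*(X) = \varinjlim_R K_*(P_R(X)) \longrightarrow K_*(C^*(X)).
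\]
It is natural in $X$.
In particular, for a subset $Y \subseteq X$ it intertwines $KX_*(Y) \to KX_*(X)$ with the map induced by the inclusion $C^*(Y) \subseteq C^*(X)$.
For a proper metric space of bounded geometry, the assembly map is identified with that of any net.

\subsection{Loop in a classifying space}
By $K_1(B(\Z/m))$ we mean the direct limit of the K-homology groups of the finite subcomplexes of the classifying space.

\begin{lemma}\label{LemmaLoop}
If a loop $S^1 \to B(\Z/m)$ generates the fundamental group, then the image of $[S^1]$ in $K_1(B(\Z/m))$ has order $m$.
\end{lemma}

\begin{proof}
The reduced integral homology of $B(\Z/m)$ is concentrated in odd degrees.
So the reduced Atiyah--Hirzebruch spectral sequence is concentrated in odd total degrees, and all its differentials vanish.
The lowest filtration subgroup of $K_1(B(\Z/m))$ is therefore $H_1(B(\Z/m)) = \Z/m$.
The loop generates it.
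\end{proof}

\section{Construction of telescope over the plane}\label{SectionConstruction}

\subsection{Routes and the metric}
We call an element $h = (h_1, h_2) \in \N^2$ a height.
Heights are ordered coordinatewise, $h \wedge k$ is the coordinatewise minimum, and $|h - k| = |h_1 - k_1| + |h_2 - k_2|$.

Let $C_r = \R / 2\pi 3^r \Z$ for $r \geq 1$, and let $C_0$ be a point on which translations act trivially.
For $h = (n, r)$, put $N_h = G_n \times C_r$.
We consider a transitive right action of $F \times \R$ on $N_h$ and a transformation $\tau$ which commutes with it:
\[
(x, \theta) (w, t) = (xw, \theta + t), \qquad \tau(x, \theta) = (gx, \theta + 2\pi).
\]
The transformation $\tau$ generates a free action of a cyclic group of order $3^{\max(n,r)}$.
Define
\[
M_h = N_h / \langle \tau \rangle, \qquad Z = \bigsqcup_{h \in \N^2} M_h.
\]
For $p \in M_h$, we write $h(p) = (n(p), r(p)) = h$.
For $k \leq h$, the reduction $N_h \to N_k$ commutes with $\tau$ and with $F \times \R$.
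It induces an equivariant map $M_h \to M_k$, which we denote by $p \mapsto p_k$.
Note that $F$ acts trivially on $M_k$ if $k_1 = 0$, and that $\R$ acts trivially if $k_2 = 0$.

\begin{definition}
A route from $p$ to $q$ is a triple $(k, w, t) \in \N^2 \times F \times \R$ such that $k \leq h(p) \wedge h(q)$ and $p_k (w,t) = q_k$.
Its level is $k$, and its length is
\[
|h(p) - k| + |h(q) - k| + |w| + k_2 |t|.
\]
We define $d(p,q)$ as the least length of a route from $p$ to $q$.
\end{definition}

The least length is attained.
The reverse of a route is $(k, w^{-1}, -t)$.
The composite of a route $(k, w, t)$ from $p$ to $q$ and a route $(k', w', t')$ from $q$ to $q'$ is $(k \wedge k', ww', t + t')$.
Its length is at most the sum of the two lengths, because
\[
|k - k \wedge k'| + |k' - k \wedge k'| = |k - k'| \leq |h(q) - k| + |h(q) - k'|.
\]
Thus $d$ is a metric.
It is proper, since each $M_h$ is compact and $|h(p) - h(q)| \leq d(p,q)$.

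Define $z \colon Z \to \C$ by $z(p) = r(p) e^{\ii \theta}$, where $(x, \theta)$ represents $p$.
When $r(p) = 0$, this means $z(p) = 0$.
The map $z$ is $1$-Lipschitz.
We will repeatedly use the following elementary estimate.
If $\alpha \in [0, \pi]$ is the angle between nonzero complex numbers $u$ and $u'$, then
\begin{equation}\label{EquationAngle}
\alpha \min(|u|, |u'|) \leq 2 |u - u'|.
\end{equation}

\begin{lemma}\label{LemmaClosed}
Let $L \geq 1$, and let $(k, w, t)$ be a route from $p$ to itself of length at most $L$.
Let $y \in N_k$ represent $p_k$, and write $y (w,t) = \tau^l y$.
\begin{enumerate}
\item If $n(p) \geq 2L$, then $w = 1$ and $3^{\lceil L \rceil}$ divides $l$.
\item If $r(p) \geq 2L$, then $3^{\lceil L \rceil}$ divides $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case $k_1 \geq L \geq |w|$.
Since $g$ is trivial in the factor $\SL_2(\Z/5^{k_1})$, so is $w$.
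By Lemma \ref{LemmaCongruence} (\ref{Girth}), $w = 1$.
Then $g^l = 1$ in $G_{k_1}$, so $3^{k_1}$ divides $l$.

In the second case $k_2 \geq L$, so $|t| \leq 1$.
Since $t - 2\pi l \in 2\pi 3^{k_2} \Z$, we get $t = 0$, and $3^{k_2}$ divides $l$.
\end{proof}

\subsection{Bounded geometry}
Define
\[
B = \{0\} \cup \{ r e^{2\pi \ii j / r} \mid r \geq 1,\ j \in \Z \} \subseteq \C, \qquad X = z^{-1}(B) \subseteq Z,
\]
where $r$ runs over integers.
Distinct points of $B$ are at distance at least $1$, and every point of $\C$ is at distance less than $4$ from $B$.
We equip $B \times \N$ with the sum metric and put
\[
\pr \colon X \to B \times \N, \qquad \pr(p) = (z(p), n(p)).
\]
The fiber $X_\alpha = \pr^{-1}(\alpha)$ over $\alpha = (b, n)$ is an $F$-orbit.
After fixing an argument of $b$, we can identify it with the $F$-set $\langle g^{3^{|b|}} \rangle \backslash G_n$.

\begin{lemma}\label{LemmaNet}
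The set $X$ is a net in $Z$.
\end{lemma}

\begin{proof}
The action of $\R$ moves any point of $Z$ into $X$ along a route of length at most $\pi$.

Fix $p \in X$ and $R > 0$.
Let $(k, w, t)$ be a route of length at most $R$ from $p$ to $q \in X$.
The number of possibilities for $\pr(q)$, $k$, and $w$ is bounded in terms of $R$.
If $k_2 = 0$, then $t$ does not affect $q_k$.
Otherwise $|t| \leq R$, and $z(p)$ and $z(q)$ determine $t$ modulo $2\pi$.
So there are boundedly many possibilities for $q_k$.

Put $(n, r) = h(q)$.
On the fiber containing $q$, the map $q \mapsto q_k$ is the quotient map
\[
\langle g^{3^r} \rangle \backslash G_n \longrightarrow \langle g^{3^{k_2}} \rangle \backslash G_{k_1}.
\]
The preimage of a point has at most $15^{4(n - k_1)} 3^{r - k_2} \leq 15^{4R}$ elements.
\end{proof}

Let $B_0 = \{ p \in X \mid n(p) = 0 \}$.
The map $z \colon B_0 \to B$ is bijective.
A route of level $h(p) \wedge h(q)$ and the estimate (\ref{EquationAngle}) show that
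\begin{equation}\label{EquationPlane}
|z(p) - z(q)| \leq d(p,q) \leq 3 |z(p) - z(q)|, \quad p, q \in B_0.
\end{equation}
We identify $B_0$ with $B$ and call it the plane.

\subsection{Combing}

\begin{proposition}\label{PropositionComb}
The maps $\sigma_j(p) = p_{h(p) \wedge (j,j)}$ satisfy Theorem \ref{TheoremMain} (\ref{MainComb}).
\end{proposition}

\begin{proof}
The map $\sigma_0$ is constant, since $M_{(0,0)}$ is a point.
The relation $\sigma_i \sigma_j = \sigma_{\min(i,j)}$ is clear.
A route $(k, w, t)$ from $p$ to $q$ gives the route $(k \wedge (j,j), w, t)$ from $\sigma_j(p)$ to $\sigma_j(q)$, which is not longer.

Put $J = \max(n(p), r(p))$.
We have $\sigma_j(p) = p$ for $j \geq J$.
For $i \leq j \leq J$, the distance from $\sigma_i(p)$ to $\sigma_j(p)$ is the distance between their heights, which lies between $j - i$ and $2(j - i)$.
Finally, if both coordinates of $h(\sigma_j(p))$ are less than $j$, then $\sigma_j(p) = p$.
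So the combing is proper.
\end{proof}

\subsection{Retraction}
We begin with centers in the tree $T$.

\begin{lemma}\label{LemmaTree}
Let $\varphi(x) = \max_i (d_T(x, x_i) - a_i)$, where $x_1, \ldots, x_N \in T$ and $a_1, \ldots, a_N \in \R$.
Then $\varphi$ has a unique minimum point $c$.
If $\varphi'$ is another such function with minimum point $c'$, then $d_T(c, c') \leq \sup |\varphi - \varphi'|$.
\end{lemma}

\begin{proof}
Let $c$ be a minimum point, let $x \neq c$, and let $y \neq c$ lie on the segment $[c, x]$.
The point $y$ lies on the geodesic from each $x_i$ to $c$ or to $x$. Therefore
\[
\varphi(c) \leq \varphi(y) \leq \max\big( \varphi(c) - d_T(c, y),\ \varphi(x) - d_T(x, y) \big).
\]
The first term in the maximum is less than $\varphi(c)$.
Letting $y \to c$, we get $\varphi(x) \geq \varphi(c) + d_T(x, c)$.
This proves uniqueness.
It also gives $2 d_T(c, c') \leq \varphi(c') - \varphi(c) + \varphi'(c) - \varphi'(c')$, which proves the estimate.
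\end{proof}

We use the convex set which underlies the construction of injective hulls (see \cite{Lang}):
\[
\Delta = \{ \rho \colon Z \to [0, \infty) \mid \rho(p) + \rho(q) \geq d(p,q) \text{ for all } p, q \}.
\]
Write $\| \rho - \rho' \|$ for the supremum distance, which may be infinite.

\begin{proposition}\label{PropositionRetraction}
There is a map $\Phi \colon \Delta \to Z$ such that, for all $\rho, \rho' \in \Delta$ and $q \in Z$,
\[
d(\Phi(\rho), q) \leq 218\, (\rho(q) + 1), \qquad d(\Phi(\rho), \Phi(\rho')) \leq 218\, ( \| \rho - \rho' \| + 1 ).
\]
\end{proposition}

\begin{proof}
For every pair $p, q \in Z$, fix a shortest route from $p$ to $q$, and denote its $F$-component by $w(p,q)$.
Then $|w(p,q)| \leq d(p,q)$.

\emph{Step 1: definition of $\Phi$.}
Given $\rho$, put $s = 1 + \inf \rho$ and choose $p \in Z$ with $\rho(p) \leq s$.
Define $\nu \in \R$ and $\zeta \in \C$ by
\[
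\nu = \inf_q \big( n(q) + \rho(q) \big), \qquad
\zeta = \inf_q \big( \mathrm{Re}\, z(q) + \rho(q) \big) + \ii \inf_q \big( \mathrm{Im}\, z(q) + \rho(q) \big).
\]
Since $n$ and $z$ are $1$-Lipschitz and $\rho \in \Delta$, we have $|\nu - n(p)| \leq s$ and $|\zeta - z(p)| \leq 2s$.
Define a height by
\[
\ell = \big( \lfloor \nu - 100 s \rfloor_+,\ \lfloor |\zeta| - 100 s \rfloor_+ \big).
\]
Then $\ell \leq h(p)$ and $|h(p) - \ell| \leq 205 s$.

If $\ell_1 = 0$, put $w = 1$.
Otherwise $n(p) \geq 99 s$, and we consider the function
\begin{equation}\label{EquationPhi}
\varphi(x) = \sup \{ d_T(x, w(p,q)) - 2\rho(q) \mid d(p,q) \leq 4s \}, \quad x \in T.
\end{equation}
It has the form in Lemma \ref{LemmaTree}.
Let $c$ be its minimum point and let $w \in F$ be a vertex nearest to $c$.
From $d_T(c, 1) - 2s \leq \varphi(c) \leq \varphi(1) \leq 4s$, we get $|w| \leq 7s$.
The supremum in (\ref{EquationPhi}) does not change if more points $q$ are allowed.
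Indeed, if $d(p,q) > 4s$, then
\[
d_T(x, w(p,q)) - 2\rho(q) \leq d_T(x, 1) + d(p,q) - 2 (d(p,q) - s) < d_T(x, 1) - 2s,
\]
and the right side is at most the term for $q = p$.

If $\ell_2 = 0$, put $t = 0$.
Otherwise $|\zeta| \geq 100 s$ and $r(p) \geq 98 s$.
Choose $t \in (-\pi, \pi]$ so that $\zeta$ is a positive multiple of $z(p) e^{\ii t}$.
By (\ref{EquationAngle}), we have $\ell_2 |t| \leq 4s$ and $|t| < 1/20$.

We define $\Phi(\rho) = p_\ell (w, t)$.
The route $(\ell, w, t)$ shows that $d(p, \Phi(\rho)) \leq 216 s$.
Since $d(p,q) \leq s + \rho(q)$ and $s \leq 1 + \rho(q)$, the first inequality follows.

\emph{Step 2: comparison.}
Since $\Delta$ is convex, it is enough to prove $d(\Phi(\rho), \Phi(\rho')) \leq 218$ when $\| \rho - \rho' \| \leq 1$.
We attach primes to the objects associated with $\rho'$.
Then $|s - s'| \leq 1$, $|\nu - \nu'| \leq 1$, and $|\zeta - \zeta'| \leq 2$.
It follows that
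\[
s' \leq 2s, \qquad |\ell - \ell'| \leq 205, \qquad d(p, p') \leq s + s' + 1 \leq 4s.
\]
Put $m = \ell \wedge \ell'$, and let $(k, w_0, t_0)$ be the fixed route from $p$ to $p'$.
We have $k_1 \geq \nu - 5s$ and $k_2 \geq |\zeta| - 6s$, so $k \geq m$. Hence
\[
\Phi(\rho)_m = p_m (w, t), \qquad \Phi(\rho')_m = p_m (w_0 w', t_0 + t').
\]
We claim that $|w^{-1} w_0 w'| \leq 3$ if $m_1 \geq 1$, and that $m_2 |t_0 + t' - t| \leq 4$ if $m_2 \geq 1$.
When a coordinate of $m$ is zero, the corresponding group acts trivially on $M_m$.
So in all cases the claim gives a route of level $m$ from $\Phi(\rho)$ to $\Phi(\rho')$ of length at most $205 + 3 + 4$.

Suppose that $m_2 \geq 1$.
Then $k_2 \geq 94 s$, so $|t_0| < 1/20$.
The number $\zeta'$ is a positive multiple of $\zeta e^{\ii (t_0 + t' - t)}$, and $|t_0 + t' - t| < \pi$.
Since $m_2 \leq \min(|\zeta|, |\zeta'|)$, the estimate (\ref{EquationAngle}) gives $m_2 |t_0 + t' - t| \leq 4$.

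Suppose that $m_1 \geq 1$.
Let $A$ be the closed ball of radius $12 s$ about $p$.
It contains the ball of radius $4s'$ about $p'$, so both $\varphi$ and $\varphi'$ can be computed as suprema over $q \in A$.
For $q \in A$, compose the fixed routes from $p$ to $p'$ and from $p'$ to $q$ with the reverse of the fixed route from $p$ to $q$.
This closed route has length at most $32 s$, while $n(p) \geq 99 s$.
By Lemma \ref{LemmaClosed}, $w_0\, w(p', q) = w(p, q)$.
Therefore $|\varphi(w_0 x) - \varphi'(x)| \leq 2$ for all $x \in T$.
By Lemma \ref{LemmaTree}, $d_T(c, w_0 c') \leq 2$, and so $|w^{-1} w_0 w'| \leq 3$.
\end{proof}

\begin{corollary}\label{CorollaryRetract}
The space $Z$ is a coarse absolute Lipschitz retract.
\end{corollary}

\begin{proof}
Let $f \colon A \to Z$ be as in Definition \ref{DefinitionRetract}. For $x \in W$, put
\[
\rho_x(p) = \inf_{a \in A} \big( d(p, f(a)) + L\, d(x, a) \big) + C/2.
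\]
Then $\rho_x \in \Delta$ and $\| \rho_x - \rho_y \| \leq L\, d(x,y)$.
For $a \in A$, we have $\rho_a(f(a)) \leq C/2$, so $\Phi(\rho_a)$ is within $218 (C/2 + 1)$ of $f(a)$.
Define $\widetilde{f}(x) = \Phi(\rho_x)$ for $x \notin A$.
The required inequality holds with $\lambda = 654$.
\end{proof}

\subsection{Embedding into a CAT(0) space}
Gromov \cite{Gro} and Kondo \cite{Kon} embedded graphs of large girth into their Euclidean cones.
We apply this device to the spaces $M_k$ at all scales.

\begin{proposition}\label{PropositionCAT}
The space $Z$ satisfies Theorem \ref{TheoremMain} (\ref{MainCAT}).
\end{proposition}

\begin{proof}
Fix an integer $R \geq 1$ and a height $k \in (R\N)^2$.
Take the metric Cayley graph of $G_{k_1}$, replaced with a point if $k_1 = 0$.
Form its Euclidean product with $C_{k_2}$, carrying the length element $k_2\, d\theta$.
Let $(\widehat{M}_k, \widehat{d}\,)$ be the quotient by $\langle \tau \rangle$.
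It contains $M_k$, and for $p, q \in M_k$,
\[
\widehat{d}(p,q) \leq \min \{ |w| + k_2 |t| \mid p (w,t) = q \} \leq 2 \widehat{d}(p,q).
\]
The space $\widehat{M}_k$ covers the product of the Cayley graph of $\SL_2(\Z/5^{k_1})$ and a circle of length $2\pi k_2$.
Here a factor is omitted when the corresponding coordinate of $k$ is zero.
So $\widehat{M}_k$ is compact and locally CAT(0), and by Lemma \ref{LemmaCongruence} (\ref{Girth}) its closed geodesics have length at least $R$.
With the metric $(2\pi/R) \widehat{d}$ it is therefore CAT(1), and its Euclidean cone $Y_k$ is a complete CAT(0) space \cite[II.4.16 and II.3.14]{BH}.
We write points of $Y_k$ as pairs (radius, point of $\widehat{M}_k$).

Put $I_0 = [0, 3R]$, and put $I_\kappa = [\kappa + 2R, \kappa + 3R]$ for positive $\kappa \in R\N$.
These intervals cover $[0, \infty)$.
Using the $\ell_1$-distance between heights, define
\[
a_k(p) = \big( R - \mathrm{dist}(h(p), I_{k_1} \times I_{k_2}) \big)_+.
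\]
If $a_k(p) > 0$, then for $i = 1, 2$ we have $h_i(p) < k_i + 4R$, and either $k_i = 0$ or $h_i(p) > k_i + R$.
For each $p$, this happens for at most $16$ heights $k$.
Define $f_k \colon Z \to Y_k$ by $f_k(p) = (a_k(p), p_k)$, which means the apex when $a_k(p) = 0$.

The map $f_k$ is $8$-Lipschitz.
This is clear for a pair $p, q$ if $a_k(p) a_k(q) = 0$ or if $d(p,q) \geq R$.
In the remaining case, a shortest route from $p$ to $q$ has level at least $k$, so $\widehat{d}(p_k, q_k) \leq d(p,q)$.
The distance in the cone is then at most
\[
|a_k(p) - a_k(q)| + 2\pi \widehat{d}(p_k, q_k) \leq 8\, d(p,q).
\]
Consequently $f^R = (f_k)_k$ is a $50$-Lipschitz map into the $\ell_2$-product of the cones $Y_k$.

Suppose that $f^R(p)$ and $f^R(q)$ are at distance less than $R$.
Choose $k$ with $a_k(p) = R$.
Then $a_k(q) > 0$, and the angle at the apex between $f_k(p)$ and $f_k(q)$ is less than $\pi/2$.
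Thus $\widehat{d}(p_k, q_k) < R/4$, and a route of level $k$ gives $d(p,q) < 15 R$.

Finally, let $R = 2^j$ for $j \in \N$, and divide the metric on the target of $f^R$ by $j + 1$.
Take the $\ell_2$-product of these targets, based at the images of the point $M_{(0,0)}$.
It is a complete CAT(0) space, and the product map is Lipschitz.
Points at distance at least $15 \cdot 2^j$ are sent to points at distance at least $2^j / (j+1)$.
\end{proof}

\section{Proof of the main theorem}\label{SectionProof}

By Lemma \ref{LemmaNet}, we may work with the assembly map of $X$.

\subsection{Swindle along the ghost projection}
Define an isometry
\[
U \colon \ell_2(B \times \N) \to \ell_2 X, \qquad U \delta_\alpha = \sharp(X_\alpha)^{-1/2} \, 1_{X_\alpha}.
\]
The operator $P = UU^*$ projects onto the functions which are constant on the fibers.
Over each point of the plane, it is a ghost projection of the kind used in \cite{HLS} and \cite{WY}.

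\begin{lemma}\label{LemmaGhost}
The projection $P$ belongs to $C^*_\mathrm{u}(X)$.
\end{lemma}

\begin{proof}
Each $\gamma \in S$ permutes $X$ and moves points by at most $1$.
So $\sum_{\gamma \in S} (1 - u_\gamma)$ belongs to $C^*_\mathrm{u}(X)$.
Every fiber is a quotient of some $G_n$ as an $F$-set.
By Lemma \ref{LemmaCongruence}, the spectrum of this operator lies in $\{0\} \cup [c, 8]$, and its kernel is the range of $P$.
The claim follows by functional calculus.
\end{proof}

\begin{lemma}\label{LemmaTransfer}
For $\alpha, \beta \in B \times \N$, there is a contraction $V_{\alpha\beta} \colon \ell_2 X_\beta \to \ell_2 X_\alpha$ such that $V_{\alpha\beta} U \delta_\beta = U \delta_\alpha$.
Its matrix entry at $(p,q)$ vanishes unless $d(p,q) \leq 3\, d(\alpha, \beta)$.
\end{lemma}

\begin{proof}
Write $\alpha = (b, n)$ and $\beta = (b', n')$, and put $k = (n, |b|) \wedge (n', |b'|)$.
If $k_2 \geq 1$, let $t \in [-\pi, \pi]$ be the oriented angle from $b$ to $b'$. Otherwise let $t = 0$.
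The maps
\[
X_\alpha \ni p \mapsto p_k (1, t) \in M_k, \qquad X_\beta \ni q \mapsto q_k \in M_k
\]
are $F$-equivariant, and they have the same $F$-orbit $O$ as their image.
For each of the two maps, all points of $O$ have the same number of preimages.
So the normalized pull-backs are isometries $V_\alpha \colon \ell_2 O \to \ell_2 X_\alpha$ and $V_\beta \colon \ell_2 O \to \ell_2 X_\beta$ which preserve the positive constant unit vectors.

Put $V_{\alpha\beta} = V_\alpha V_\beta^*$.
If its entry at $(p,q)$ is not zero, then $(k, 1, t)$ is a route from $p$ to $q$.
By (\ref{EquationAngle}), its length is at most $|n - n'| + 3 |b - b'|$.
\end{proof}

\begin{proposition}\label{PropositionVanish}
The inclusion $C^*(B_0) \subseteq C^*(X)$ induces the zero map on K-theory.
\end{proposition}

\begin{proof}
Let $v$ be a partial translation of $B \times \N$.
The operator $V = \bigoplus_\beta V_{v(\beta) \beta}$ is a contraction of finite propagation on $\ell_2 X$, and $VU = Uv$.
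By Lemma \ref{LemmaGhost}, $U v U^* = VP$ belongs to $C^*_\mathrm{u}(X)$.
For $a \in \ell_\infty(B \times \N, \mathbb{K}(\mathcal{H}))$, it follows that
\[
(U \otimes 1)\, a\, (v \otimes 1)\, (U \otimes 1)^* = (a \circ \pr)\, (VP \otimes 1) \in C^*(X).
\]
Hence conjugation by $U \otimes 1$ is a $*$-homomorphism $C^*(B \times \N) \to C^*(X)$.

The fibers over $B \times \{0\}$ are the single points of $B_0$.
By (\ref{EquationPlane}), the inclusion of $C^*(B_0)$ therefore factors as
\[
C^*(B_0) \cong C^*(B \times \{0\}) \subseteq C^*(B \times \N) \longrightarrow C^*(X).
\]
The K-theory of $C^*(B \times \N)$ vanishes by Proposition \ref{PropositionFlasque}.
\end{proof}

\subsection{Covering at infinity}
Choose a partition of unity $(\psi_b)_{b \in B}$ on $\C$ subordinate to the open discs of radius $5$ about the points of $B$.
Use it as barycentric coordinates.
By (\ref{EquationPlane}), this defines a proper continuous map
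\[
f \colon \C \to P_{30}(B_0), \qquad f(u) = \sum_{b \in B} \psi_b(u)\, [b].
\]
Let $[\C] \in K_0(\C)$ be the fundamental class, and let $\xi \in KX_0(X)$ be the image of $f_*[\C]$.

Fix integers $R \geq 30$ and $j \geq 1$, and put $m = 3^j$ and $L = \max(3R, j)$.
Let $Q$ be the full subcomplex of $P_R(X)$ on the vertices $p$ with $\max(n(p), r(p)) \geq 3L$.
Only finitely many vertices are omitted.
Let $D \subseteq \C$ be the closed disc of radius $3L + 5$ about $0$.
The map $f$ sends the closure of $\C \setminus D$ into $Q$.

\begin{lemma}\label{LemmaCover}
There is a principal $\Z/m$-bundle over $Q$ whose holonomy along the loop $f|_{\partial D}$ is a generator.
\end{lemma}

\begin{proof}
For a height $h$ with $\max(h_1, h_2) \geq j$, put $\widetilde{M}_h = N_h / \langle \tau^m \rangle$.
The transformation $\tau$ induces a free action of $\Z/m$ on $\widetilde{M}_h$ with quotient $M_h$.
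For $p \in M_h$, let $E_p \subseteq \widetilde{M}_h$ be its preimage.

Let $(k, w, t)$ be a route from $p$ to $q$ with $\max(k_1, k_2) \geq j$.
It defines a $\Z/m$-equivariant bijection
\[
E_p \longrightarrow E_{p_k} \xrightarrow{\ (w,t)\ } E_{q_k} \longleftarrow E_q,
\]
in which the outer maps are reductions.
We call it the transport along the route.
It does not change when the level is lowered, as long as one coordinate of the level remains at least $j$.
So it is compatible with reversal and composition of such routes.

A closed route of length at most $3R$ at a vertex of $Q$ has a level with one coordinate at least $2L$.
By Lemma \ref{LemmaClosed}, its transport is a power of $\tau^m$, which is the identity.
Hence all routes of length at most $R$ between two adjacent vertices of $Q$ have the same transport, and the transport around every triangle of $Q$ is trivial.
These transports define a principal $\Z/m$-bundle over $Q$.

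Let $Q_0 \subseteq Q$ be the full subcomplex on the vertices which lie in $B_0$.
For such a vertex $b$, the set $E_b$ consists of the arguments of $b$ modulo $2\pi m$.
A route $(k, w, t)$ of length at most $R$ between two such vertices has $|t| \leq R/k_2 < \pi$, and its transport adds $t$ to the argument.
The affine extension $\bar{z}$ of $z$ maps $Q_0$ into $\C \setminus \{0\}$, because the vertices have modulus at least $9R$.
Over $Q_0$, our bundle is thus the pull-back by $\bar{z}$ of the connected $m$-fold covering of $\C \setminus \{0\}$.

The loop $f|_{\partial D}$ lies in $Q_0$, and $|\bar{z}(f(u)) - u| \leq 5$.
So its image under $\bar{z}$ winds once around $0$.
\end{proof}

\begin{proposition}\label{PropositionInfiniteOrder}
The class $\xi \in KX_0(X)$ has infinite order.
\end{proposition}

\begin{proof}
Suppose that $N \xi = 0$ for an integer $N$.
Then $N f_*[\C] = 0$ in $K_0(P_R(X))$ for some integer $R \geq 30$.
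Let $j \geq 1$ be arbitrary, and use the notation above.

Choose a finite subcomplex $K$ which contains $f(D)$ and all simplices not in $Q$.
Then $P_R(X) = K \cup Q$, and $f$ is a map of triads from $(\C; D, \overline{\C \setminus D})$ to $(P_R(X); K, Q)$.
The Mayer--Vietoris boundary of $[\C]$ is $\pm [\partial D]$.
By naturality,
\[
N \, (f|_{\partial D})_* [\partial D] = 0 \quad \text{in } K_1(K \cap Q).
\]
Apply the map $K \cap Q \to B(\Z/3^j)$ which classifies the bundle of Lemma \ref{LemmaCover}.
By Lemma \ref{LemmaLoop}, $3^j$ divides $N$.
Since $j$ was arbitrary, $N = 0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{TheoremMain}]
The space $Z$ is proper and has bounded geometry by Lemma \ref{LemmaNet}.
Properties (\ref{MainComb}), (\ref{MainRetract}), and (\ref{MainCAT}) are Proposition \ref{PropositionComb}, Corollary \ref{CorollaryRetract}, and Proposition \ref{PropositionCAT}.

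The class $\xi$ comes from $KX_0(B_0)$.
By naturality of the assembly map, $\mu_X(\xi)$ comes from $K_0(C^*(B_0))$.
By Proposition \ref{PropositionVanish}, $\mu_X(\xi) = 0$.
By Proposition \ref{PropositionInfiniteOrder}, $\xi$ has infinite order.
\end{proof}

\section{Problems related to combable groups}\label{SectionProblems}

The geometric hypotheses of Theorem \ref{TheoremMain} also fail to give the standard approximation properties.

\begin{corollary}\label{CorollaryNotLR}
The uniform Roe algebra $C^*_\mathrm{u}(X)$ is not locally reflexive. In particular, it is not exact.
\end{corollary}

\begin{proof}
Consider the fibers $X_{(0,n)}$, $n \geq 1$, with the metric of $X$.
Their cardinalities tend to infinity, and the Schreier graphs of $F$ on them have a uniform spectral gap.
Since $X$ is uniformly locally finite, these fibers form a sequence of weak expander spaces in the sense of \cite{Sako}.
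By \cite[Theorem 1.1]{Sako}, the uniform Roe algebra of their disjoint union is not locally reflexive.
It is a subalgebra of $C^*_\mathrm{u}(X)$, and local reflexivity passes to subalgebras.
\end{proof}

The heights in $Z$ are essential to the construction, and $Z$ is far from homogeneous.
Our results show that a proof of the coarse Novikov conjecture for combable groups must use more than the combing and bounded geometry.
They do not decide whether the conjecture holds for these groups.

\begin{problem}
Can the Cayley graph of a combable group contain a sequence of weak expander spaces?
Can such a group violate the coarse Novikov conjecture?
What about automatic groups?
\end{problem}

The proof of Lemma \ref{LemmaGhost} uses the spectral gap in the representation on $\ell_2 X$, so it says nothing about other completions.

\begin{problem}
Is the maximal coarse assembly map injective for every combable space of bounded geometry?
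\end{problem}

Proposition \ref{PropositionCAT} depends on the large girth of the congruence graphs.
The following question of Eskenazis, Mendel, and Naor \cite{EMN} is not settled here.

\begin{problem}
Is there a space of bounded geometry which does not coarsely embed into any {\rm CAT(0)} space?
\end{problem}

By Theorem \ref{TheoremMain}, failure of the coarse Novikov conjecture is not enough to certify such an example.

\end{document}
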